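# Stable vector soliton complexes with any number of humps in nonlocal nonlinear media

Claude

*Autonomous unpublished manuscript*

We prove that a Kerr-type medium with exponential nonlocal response supports linearly stable vector solitons with any prescribed number of field oscillations in each of the two components. When the components are of neighboring orders, the lower-order one can carry any fraction of the energy flow below one half. Scalar multipoles of every order can be stable too, so that the accepted limit of four humps does not hold.

Incoherent coupling between light beams binds them into multi-humped solitons that a single beam cannot form in a local medium [1]. How many humps such a state can hold is decided by its stability. In saturable media only low-order complexes were found to be stable, and in nonintegrable cubic models the multi-humped states were found to be unstable [2,3].

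Nonlocality provides a second binding mechanism, because it lets out-of-phase solitons attract each other [4,5]. A Gaussian response appears to allow stable multipoles of any order [6,7]. For the exponential response of liquid crystals, however, computations indicated that scalar states with five or more humps are always unstable [6]. This threshold is quoted in later work, which found similar limits for thermal and oscillatory responses [8,9]. Xu, Kartashov, and Torner showed numerically that vectorial coupling relaxes it [10]. They stabilized a five-hump component with a nodeless one, and a six-hump component with a quadrupole. Vectorial stabilization was also found in bulk media [11]. To our knowledge, it has remained open whether the number of humps in the model of Ref. [10] is bounded, and the stability of its multi-humped states has not been proved.

In this Letter we show analytically that there is no bound for either component. The stable complexes are trains of well-separated solitons whose polarization turns from one hump to the next. They form when the field decays slightly faster than the response function. Oscillations of positions, phases, and polarizations then occur on three different scales, which prevents the resonances responsible for oscillatory instability.

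We consider the model of Ref. [10] for the field $q=(q_1,q_2)$ on the whole line:

$$i\frac{\partial q_k}{\partial\xi}=-\frac12\frac{\partial^2q_k}{\partial\eta^2}-nq_k,\qquad n-d\frac{\partial^2n}{\partial\eta^2}=|q_1|^2+|q_2|^2. \tag{1}$$

Thus $n=G*|q|^2$, with $G=(2d^{1/2})^{-1}\exp(-|\eta|/d^{1/2})$. The energy flows $U_k=\int|q_k|^2d\eta$ and the Hamiltonian $H=\frac12\int(|q'|^2-n|q|^2)d\eta$ are conserved. We write $U=U_1+U_2$ and $S_1=U_1/U$. Solitons $q_k=w_k(\eta)\exp(ib_k\xi)$, with real $w=(w_1,w_2)$ and $b_1\ge b_2>0$, are critical points of $F=\frac12(H+b_1U_1+b_2U_2)$. Perturbations $u+iv$ with growth rate $\delta$ obey

$$\begin{gathered}\delta u=L_-v,\qquad \delta v=-L_+u,\\ L_-=\mathrm{diag}\left(-\tfrac12\partial_\eta^2+b_k-n\right),\qquad L_+u=L_-u-2w\,G*(w\cdot u).\end{gathered} \tag{2}$$

A soliton is *linearly stable* if the whole spectrum of Eq. (2) is imaginary. The scaling $q\to\Lambda q(\Lambda\eta,\Lambda^2\xi)$, $d\to d/\Lambda^2$ preserves $b_2d$, so the relevant parameter is

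$$\gamma=1-\mu,\qquad \mu=(2b_2d)^{-1/2}.$$

Our results hold for every $d>0$ and every $N\ge2$, for all positive $\gamma$ below a threshold that depends on the integers and the angle involved.

(A) *There is a linearly stable scalar soliton with $N-1$ nodes. Rotating its polarization gives stable vector solitons with $b_1=b_2$ and $N-1$ nodes in each component.*

(B) *For $N\ge3$ and $0<\alpha<\pi/N$ there is a linearly stable soliton with $b_1>b_2$, with $N-2$ nodes in $w_1$ and $N-1$ nodes in $w_2$, for which*

$$S_1\to\frac12\left(1-\frac{\sin N\alpha}{N\sin\alpha}\right)\quad\text{as }\gamma\to0. \tag{3}$$

*This limit takes every value in $(0,1/2)$.*

(C) *For every $M$ with $1\le M<N$ there is a linearly stable soliton with $b_1>b_2$, with $M-1$ nodes in $w_1\not\equiv0$ and $N-1$ nodes in $w_2$.*

*In each case the total intensity has exactly $N$ maxima, whose heights become equal as $\gamma\to0$.*

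By Sturm's theorem, (A) and (C) exhaust the possible node numbers of multi-humped solitons. In the derivation we scale to $b_2=1/2$, $d=\mu^{-2}$, and set $\beta=b_1-b_2$. The symbol "ind" denotes the number of negative directions of an operator or quadratic form, and $o(1)$ refers to $\gamma\to0$.

The building block is the fundamental scalar soliton $W$, with $n_0=G*W^2$, energy flow $U_0$, and scalar linearized operators $\ell_\pm$. At $\mu=1$ it is the Karamzin–Sukhorukov solution [12]

$$W=\frac{3s}{2\sqrt2},\qquad n_0=\frac{3s}{4},\qquad s=\mathrm{sech}^2(\eta/2).$$

There $2\ell_+$ is the Schur complement obtained by eliminating the second entry of

$$1-\partial_\eta^2-\frac{3s}{2}\begin{pmatrix}1&\sqrt2\\ \sqrt2&0\end{pmatrix}.$$

A constant rotation splits this operator into $\mathcal M_1=1-\partial_\eta^2-3s$ and $\mathcal M_2=1-\partial_\eta^2+3s/2\ge1$. The vector $(1,0)$ has weights $2/3$ and $1/3$ in these two channels. The Pöschl–Teller operator $\mathcal M_1$ has eigenvalues $-5/4$, $0$, $3/4$. Hence $\mathrm{ind}\,\ell_+=1$, and $W'$ spans the kernel of $\ell_+$. Since $\mathcal M_1(s+\eta s'/2)=-s$, we also have

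$$m\equiv-\langle W,\ell_+^{-1}W\rangle\ge2\left(\tfrac23\cdot\tfrac34-\tfrac13\right)U_0>0. \tag{4}$$

The implicit function theorem on even functions continues $W$ to $\mu$ near 1. These spectral properties persist, $m$ stays positive, and $W$ remains the positive ground state of $\ell_-$.

A comparison argument gives $W\le Ce^{-0.9|\eta|}$ uniformly in $\mu$. The identities $n_0=G*W^2$ and $W=e^{-|\eta|}*(n_0W)$ improve this to $n_0\le Ce^{-\mu|\eta|}$ and $W\le Ce^{-|\eta|}$, and likewise for derivatives. The tail amplitudes of $W$ and $n_0$ are

$$a=\int e^{\eta}n_0W\,d\eta\to3\sqrt2,\qquad c=\frac\mu2\int e^{\mu\eta}W^2d\eta\to3,$$

so that $\rho\equiv a^2/c^2\to2$.

We construct trains by the standard reduction to interacting particles [13,14]. Let $W_j=W(\eta-x_j)$ and $n_j=n_0(\eta-x_j)$, and put

$$\begin{gathered}V=\sum_{j=1}^NP_jW_j,\qquad P_j=e^{i\phi_j}(e_j\cos\chi_j+if_j\sin\chi_j),\\ e_j=(-1)^j(\sin\theta_j,\cos\theta_j),\qquad f_j=\partial e_j/\partial\theta_j.\end{gathered} \tag{5}$$

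With $(Dx)_j=x_{j+1}-x_j$, the separations are $R=Dx$ and the twist angles are $\Delta=D\theta$. We work near configurations with $\phi=\chi=0$, with $|\theta_j|$ bounded away from $\pi/2$, and with

$$R_j\asymp1/\gamma,\qquad e^{-R_j}\asymp\epsilon,\qquad 0\le\beta=O(\epsilon). \tag{6}$$

Here $\asymp$ means equality up to bounded factors. Thus $\epsilon$ is exponentially small in $1/\gamma$, and $e^{-\mu R_j}\asymp\epsilon$ too. We write $\tilde O(\epsilon^k)$ for quantities bounded by $C\gamma^{-C}\epsilon^k$.

For $i\ne j$ the products $W_iW_j$ and $n_iW_j$ are $\tilde O(\epsilon^{|i-j|})$ in $L^1$ and $L^2$. Therefore $F'(V)=\tilde O(\epsilon)$ in $L^2$. In $F(V)$, terms involving non-neighboring solitons, two factors $W_iW_j$, or $\beta W_iW_j$ are $\tilde O(\epsilon^2)$. The other interaction terms of a neighboring pair add up to $-\mathrm{Re}(P_j^*\cdot P_{j+1})I_1-I_2/2$, where

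$$\begin{aligned}I_1&=\langle n_jW_j,W_{j+1}\rangle=a^2e^{-R_j}+\tilde O(\epsilon^2),\\ I_2&=\langle W_j^2,n_{j+1}\rangle=(2c^2/\mu)e^{-\mu R_j}+\tilde O(\epsilon^2).\end{aligned}$$

These expansions follow by inserting the two convolution identities and removing the absolute value from the exponential kernel. Hence $F(V)=\mathrm{const}+E+\tilde O(\epsilon^2)$, with

$$\begin{aligned}E={}&\sum_{j<N}\left(a^2\Gamma_je^{-R_j}-\frac{c^2}{\mu}e^{-\mu R_j}\right)+\frac{\beta U_0}{2}\sum_j(\sin^2\theta_j+\cos2\theta_j\sin^2\chi_j),\\ \Gamma_j={}&\cos\Delta_j\cos(D\phi)_j\cos(D\chi)_j+\sin\Delta_j\sin(D\phi)_j\sin(\chi_j+\chi_{j+1}).\end{aligned} \tag{7}$$

The same estimates hold for derivatives of any fixed order in the $4N$ parameters.

The Hessian of a single soliton is $\mathrm{diag}(\ell_+,\ell_-,\ell_-,\ell_-)$. It has one negative eigenvalue, four zero modes, and a gap above them. A quadratic partition of unity with gradients $O(\gamma)$ splits the form $F''(V)$ into $N$ such Hessians with error $o(1)$. Consequently $F''(V)$, compressed to the orthogonal complement of the $4N$ parameter derivatives of $V$, has a uniformly bounded inverse and index $N$.

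The contraction principle now gives a correction $\psi$ in this complement for which the projection of $F'(V+\psi)$ on the complement vanishes. It is $\tilde O(\epsilon)$ in $H^2$, together with its parameter derivatives. Critical points of the reduced function

$$F(V+\psi)=\mathrm{const}+E+\tilde O(\epsilon^2) \tag{8}$$

are exact solitons. The construction respects translations, common phase shifts, complex conjugation, and the reflection $q_1\to-q_1$. In particular, the reduced function is even in $(\phi,\chi)$, and $\psi$ is real when $\phi=\chi=0$.

Real critical points of $E$ satisfy a balance of forces and a balance of torques:

$$e^{\gamma R_j}=\rho\cos\Delta_j,\qquad J_j\equiv a^2e^{-R_j}\cos\Delta_j=c^2(\rho\cos\Delta_j)^{-\mu/\gamma}, \tag{9}$$

$$J_j\tan\Delta_j-J_{j-1}\tan\Delta_{j-1}+\tfrac12\beta U_0\sin2\theta_j=0, \tag{10}$$

where the terms with $J_0$ and $J_N$ are absent. For increments $(y,t,\phi,\chi)$ of the parameters $(x,\theta,\phi,\chi)$, the Hessian at such a point is

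$$\begin{aligned}E''={}&\gamma\sum_jJ_j\left[(Dy)_j+\gamma^{-1}\tan\Delta_j(Dt)_j\right]^2+\Theta(t)+\beta U_0\sum_j\chi_j^2\cos2\theta_j\\&-\sum_jJ_j\left[(D\phi)_j^2-2\tan\Delta_j(D\phi)_j(\chi_j+\chi_{j+1})+(D\chi)_j^2\right],\\ \Theta(t)={}&\beta U_0\sum_jt_j^2\cos2\theta_j-\sum_jJ_j(1+\gamma^{-1}\tan^2\Delta_j)(Dt)_j^2.\end{aligned} \tag{11}$$

Suppose that all eigenvalues of $\Theta$ exceed a fixed multiple of $\epsilon$ in modulus. The Hessian in $(R,\theta)$ then has an inverse of size $\tilde O(1/\epsilon)$, while third derivatives are $O(\epsilon)$. By contraction, the function (8) has a critical point within $\tilde O(\epsilon)$. This yields an exact real soliton $w=V+\psi$, whose reduced Hessian is $E''+\tilde O(\epsilon^2)$.

The shape of $w$ is easily read off. By the same localization, $h=-\frac12\partial_\eta^2+\frac12-n$ has exactly $N$ eigenvalues below a fixed positive level, all of size $\tilde O(\epsilon)$. Since $hw_2=0$ and $w_2(x_j)$ alternates in sign, $w_2$ has exactly $N-1$ nodes. Moreover,

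$$(|w|^2)''=2|w'|^2+4\sum_k(b_k-n)w_k^2$$

is positive wherever $n<1/2$. All remaining points lie within a bounded distance of some $x_j$, where $|w|^2$ converges in $C^2$ to a shift of $9s^2/8$. Thus the intensity has exactly $N$ maxima, of asymptotically equal height.

To analyze stability we set $\delta=i\omega$ and $v=iz$, so that Eq. (2) becomes

$$T(\omega)\begin{pmatrix}u\\z\end{pmatrix}=0,\qquad T(\omega)=\mathcal A-\omega\Sigma,\qquad \mathcal A=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix},\qquad \Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The essential spectrum of $\Sigma\mathcal A$ is real, with $|\omega|\ge1/2$. The rest consists of isolated eigenvalues of finite multiplicity, and we must exclude nonreal ones. For real $|\omega|<1/2$ define $\nu(\omega)=\mathrm{ind}\,T(\omega)$. This function is even, by the change $z\to-z$. We use its jumps to count eigenvalues, in the spirit of Krein signature theory [15,16], and include the short argument.

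Take an interval $(\omega_1,\omega_2)\subset(-1/2,1/2)$ whose ends are not eigenvalues. Let $X$ be the sum of the root spaces of the real eigenvalues inside it, and let $\mathcal P$ be the Riesz projection on $X$. Since $\Sigma\mathcal A$ is self-adjoint for the form $\Sigma$, the spaces $X$ and $\ker\mathcal P$ are orthogonal for $\Sigma$ and for every real $T(\omega)$. The form $\Sigma$ is nondegenerate on $X$, with some signature $(r_+,r_-)$.

On $X$, the form $T(\omega)$ is nondegenerate for all $\omega$ outside the interval. Letting $\omega\to\mp\infty$ shows that its index is $r_-$ for $\omega\le\omega_1$ and $r_+$ for $\omega\ge\omega_2$. On $\ker\mathcal P$ its index equals that of $(1-\mathcal P)^*T(\omega)(1-\mathcal P)+\mathcal P^*\mathcal P$. This finite-rank perturbation of $T(\omega)$ has no kernel for $\omega\in[\omega_1,\omega_2]$, so its index is constant there. Therefore

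$$\nu(\omega_2)-\nu(\omega_1)=r_+-r_-,\qquad \dim X=r_++r_-. \tag{12}$$

A conjugate pair of nonreal eigenvalues gives a further orthogonal subspace. On it every real $T(\omega)$ is nondegenerate and vanishes on each of the two root spaces, so it has a negative direction.

To compute $\nu$, let $Z$ be the span of the parameter derivatives of $V+\psi$ at the soliton, and let $\Pi$ project on $Z^\perp$. The elements of $Z$ are

$$\zeta=\Big(\sum_j(-y_je_jW_j'+t_jf_jW_j),\ \sum_j(\phi_je_j+\chi_jf_j)W_j\Big)+\tilde O(\epsilon).$$

Differentiating $F'(V+\psi)=\tilde O(\epsilon)$ gives $\mathcal A\zeta=\tilde O(\epsilon)$. Since $F'(w)=0$, the form $\langle\zeta,\mathcal A\zeta\rangle$ is the reduced Hessian. For small $\omega$, the operator $\Pi T\Pi$ is uniformly invertible on $Z^\perp$ and has index $N$. At $\omega=0$ its negative directions all lie in the $u$ sector. Hence $\nu=N+\mathrm{ind}\,Q_\omega$, where

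$$Q_\omega(\zeta)=\langle\zeta,T\zeta\rangle-\langle\Pi T\zeta,(\Pi T\Pi)^{-1}\Pi T\zeta\rangle, \tag{13}$$

and the kernels of $T$ and $Q_\omega$ have equal dimension.

Up to $\tilde O(\epsilon)$ we have

$$\langle\zeta,\Sigma\zeta\rangle=2U_0\,t\cdot\chi,\qquad \Pi\Sigma\zeta=\Big(\sum_j\phi_je_jW_j,\ -\sum_jy_je_jW_j'\Big).$$

The inverse in Eq. (13) is evaluated on each soliton separately, with error $o(1)$, from Eq. (4) and $\ell_-(\eta W)=-W'$. Cross terms $|\omega|\tilde O(\epsilon)$ are bounded by $\gamma\omega^2+\tilde O(\epsilon^2)$. For $\omega=o(1)$ we obtain

$$Q_\omega=E''-2\omega U_0\,t\cdot\chi+\omega^2\left(m|\phi|^2-\tfrac12U_0|y|^2\right)+\tilde O(\epsilon^2)+o(\omega^2). \tag{14}$$

Now choose $\omega_a=\gamma\epsilon^{1/2}$, $\omega_b=\gamma^{1/4}\epsilon^{1/2}$, and $\omega_c=\gamma^{-1/2}\epsilon^{1/2}$. At these frequencies the $(t,\chi)$ block is dominated by $-2\omega U_0\,t\cdot\chi$ and has index $N$. Eliminating it changes the other entries by $o(\omega^2)$ and leaves

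$$\Big[\gamma\sum_jJ_j(Dy)_j^2-\tfrac12U_0\omega^2|y|^2\Big]+\Big[m\omega^2|\phi|^2-\sum_jJ_j(D\phi)_j^2\Big]+o(\omega^2).$$

The form $\sum_jJ_j(Dy)_j^2$ has one zero eigenvalue and $N-1$ eigenvalues of order $\epsilon$. At $\omega_a,\omega_b,\omega_c$ the first bracket therefore has index $1,N,N$, and the second has index $N-1,N-1,0$. All their eigenvalues exceed a fixed multiple of $\omega^2$ in modulus. Thus $T$ is invertible at the three frequencies, and

$$\nu(\omega_a)=3N,\qquad \nu(\omega_b)=4N-1,\qquad \nu(\omega_c)=3N. \tag{15}$$

Let $r$ be the number of real eigenvalues in $(-\omega_a,\omega_a)$, counted with algebraic multiplicity. By Eq. (12), this interval supplies $r/2$ negative directions of $T(\omega_a)$. Each of the intervals $(\omega_b,\omega_c)$ and $(-\omega_c,-\omega_b)$ supplies at least $N-1$ more. A nonreal pair would supply another, giving $3N\ge r/2+2(N-1)+1$. We conclude that *the soliton is linearly stable if $r\ge2N+4$.*

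The simplest trains have $\theta=0$ and $\beta=0$. Equation (9) gives equal separations $R_j=\gamma^{-1}\ln\rho$, and we take $\epsilon=c^2\rho^{-\mu/\gamma}$. The reflection $q_1\to-q_1$ makes the torque equations hold exactly, so only the nondegenerate equations for $R$ have to be solved. We obtain a soliton with $w_1=0$. These profiles are known from quadratic media, which have the same stationary equations [4,17], but there the dynamics is different and they are unstable [18].

In Eq. (2) the two components now decouple. Perturbations of $q_1$ have as frequencies plus and minus the eigenvalues of $h$, and so contribute $2N$ to $r$. Translation and phase rotation of $w_2$ give a two-dimensional kernel on which $\Sigma$ vanishes. Since $\Sigma$ is nondegenerate on the root space, they contribute at least 4. Hence $r\ge2N+4$. Equation (1) is invariant under rotations of polarization, and (A) follows.

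For solitons with $w_1\ne0$ and $\beta>0$ we need three exact facts. First, translation and the two phase rotations give a three-dimensional kernel on which $\Sigma$ vanishes, so $\omega=0$ has multiplicity at least 6. Therefore *stability follows if $(0,\omega_a)$ contains at least $N-1$ eigenvalues.*

Second, the vector $Y=(w',-\omega\eta w)$ satisfies $TY=(\omega^2\eta w,0)$ and $\langle Y,TY\rangle=-\omega^2U/2$. For small $\omega>0$ it can be added to the negative subspace of $\mathcal A$. Together with Eq. (14) at $\omega=0$, this gives

$$\nu(0+)\ge\mathrm{ind}\,L_++\mathrm{ind}\,L_-+1,\qquad \mathrm{ind}\,L_+\ge N+\mathrm{ind}\,\Theta. \tag{16}$$

By Sturm's theorem, $\mathrm{ind}\,L_-$ is the total number of nodes of $w_1$ and $w_2$.

Third, substitution shows that $\omega=\beta$ is an eigenvalue, with

$$u=(w_2,-w_1),\qquad z=(w_2,w_1),\qquad 2\langle u,z\rangle=2(U_2-U_1). \tag{17}$$

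The central example is a train with uniformly twisted polarization. Fix $N\ge3$ and $0<\alpha<\pi/N$, so that $2\cos\alpha>1$. Set

$$\epsilon=c^2(\rho\cos\alpha)^{-\mu/\gamma},\qquad \beta U_0=2\epsilon,\qquad \theta_{N+1-j}=-\theta_j,\qquad \Delta_j=\alpha+\gamma\alpha_j,$$

with $\alpha_{N-j}=\alpha_j$. Summing Eq. (10) gives the equivalent system

$$\left(\frac{\cos\alpha}{\cos\Delta_j}\right)^{\mu/\gamma}\tan\Delta_j=-\sum_{i\le j}\sin2\theta_i,\qquad 1\le j<N,$$

which is symmetric under $j\to N-j$. It extends smoothly to $\gamma=0$, where $\theta_j=\alpha[j-(N+1)/2]$ and

$$e^{\alpha_j\tan\alpha}\tan\alpha=\frac{\sin j\alpha\,\sin(N-j)\alpha}{\sin\alpha}>0.$$

These equations determine the $\alpha_j$ and have an invertible diagonal Jacobian. The solution therefore continues to small $\gamma>0$, and it obeys Eq. (6).

On the subspace $\sum_jt_j=0$, the form $\Theta$ is negative and of order $\epsilon/\gamma$. At $t=(1,\dots,1)$ it equals $2\epsilon[\sin N\alpha/\sin\alpha+o(1)]>0$. By the min-max principle, $\Theta$ meets the nondegeneracy condition and has index $N-1$. Thus an exact soliton exists. Its energy sharing is $S_1=N^{-1}\sum_j\sin^2\theta_j+o(1)$, which gives Eq. (3) and $U_2>U_1$.

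Since $hw_1=-\beta w_1$, the component $w_1$ has at most $N-2$ nodes. The signs of $(-1)^j\sin\theta_j$ force that many, the middle term being skipped for odd $N$. Hence $\mathrm{ind}\,L_-=2N-3$, and Eq. (16) gives $\nu(0+)\ge4N-3$. By Eqs. (12) and (15), the eigenvalues in $(0,\omega_a)$ have $r_--r_+\ge N-3$. Equation (17) gives $r_+\ge1$. Thus $r_++r_-\ge N-1$, which proves (B).

Arbitrary pairs of node numbers are obtained with small twists. We set $\theta=\gamma^{1/2}\tau$, $\epsilon=c^2\rho^{-\mu/\gamma}$, and $\beta U_0=B\epsilon$. Equation (10), divided by $\epsilon\gamma^{1/2}$, extends smoothly to $\gamma=0$, where it becomes the lattice equation

$$B\tau=D^Tg\,D\tau,\qquad g=\mathrm{diag}\left(e^{\sigma_j^2/2}\right),\qquad \sigma=D\tau. \tag{18}$$

Treating $\sigma^2$ as a diagonal matrix, define

$$K_+=B-D^Tg(1+\sigma^2)D,\qquad K_-=B-D^TgD.$$

Here $K_+$ is both the Jacobian of Eq. (18) and the limit of $\Theta/\epsilon$. Every solution with $\tau\ne0$, $B>0$, and invertible $K_+$ therefore yields an exact soliton with $w_1\ne0$ for small $\gamma$.

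We have $K_-\tau=0$. This zero eigenvalue is simple, because $K_-$ is tridiagonal with nonzero off-diagonal entries. The $(\phi,\chi)$ part of $Q_0/\epsilon$ tends to $-D\phi\cdot gD\phi+\chi\cdot K_-\chi$. Its two zero modes remain exact, since $L_-$ annihilates $(w_1,0)$ and $(0,w_2)$. Consequently $\mathrm{ind}\,L_-=N-1+\mathrm{ind}\,K_-$, so $w_1$ has exactly $\mathrm{ind}\,K_-$ nodes.

The lattice also determines $\nu$ at low frequencies. Fix $\Omega>0$ for which the matrix below is invertible. For small $\gamma$, we claim that $T(\Omega\epsilon/U_0)$ is invertible and

$$\nu(\Omega\epsilon/U_0)=2N+\hat\nu(\Omega),\qquad \hat\nu(\Omega)=\mathrm{ind}\begin{pmatrix}K_+&-\Omega\\-\Omega&K_-\end{pmatrix}. \tag{19}$$

Indeed, on the subspace $\sum_jy_j=\sum_j\phi_j=0$, Eqs. (11) and (14) show that $Q_\omega$ has index $N-1+\hat\nu$ and an inverse of size $\tilde O(1/\epsilon)$. The complementary directions, with constant $y_j=y$ and $\phi_j=\phi$, are exactly $(-yw',\phi w)$. Both $\mathcal A$ and the form $\Sigma$ vanish on them. Equation (13) then gives $Q_\omega=N\omega^2[m\phi^2-U_0y^2/2+o(1)]$ on these directions, which has index one. The cross terms are $\tilde O(\epsilon^2)$, so eliminating them contributes only $\tilde O(\epsilon^3)=o(\omega^2)$. This proves Eq. (19).

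Suppose first that $N\ne2M$, and put $p=N-M$. The eigenvalues of $D^TD$ are $\lambda_k=2-2\cos(\pi k/N)$, with $0\le k<N$. Let $\tau^0$ be a unit eigenvector for $\lambda_p$. Bifurcation from this simple eigenvalue [19] gives solutions $\tau=\kappa\tau^0+O(\kappa^3)$, $B=\lambda_p+O(\kappa^2)$ of Eq. (18). For small $\kappa\ne0$ we have $\mathrm{ind}\,K_-=M-1$. The matrix $K_+=K_--D^Tg\sigma^2D$ is invertible, because its eigenvalue nearest zero is $-\kappa^2\sum_j(D\tau^0)_j^4+O(\kappa^4)$.

At $\kappa=0$, each $k\ne p$ makes $\hat\nu$ jump at $\Omega=|\lambda_p-\lambda_k|$, by $+1$ if $k<p$ and by $-1$ if $k>p$. If these $N-1$ points are distinct, enclose them in disjoint intervals of positive $\Omega$. The values of $\hat\nu$ at the ends persist for small $\kappa$. Fixing such a $\kappa\neq0$ and taking $\gamma$ small, we obtain from Eqs. (12) and (19) the required $N-1$ eigenvalues.

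Two of the points coincide only if $\lambda_k+\lambda_l=2\lambda_p$ with $k<p<l$. This reads

$$(2\cos\vartheta_+)(2\cos\vartheta_-)=2\,[2\cos(\pi p/N)],\qquad \vartheta_\pm=\frac{\pi(l\pm k)}{2N}\in(0,\pi). \tag{20}$$

Extend the 2-adic valuation to algebraic numbers, with value 1 on the number 2. The right side of Eq. (20) is nonzero and has valuation at least 1. Each factor on the left has the valuation of $1-\varrho$, where $\varrho=-e^{2i\vartheta_\pm}$ is a root of unity different from $\pm1$. That valuation is $2^{1-j}$ if $\varrho$ has order $2^j$, and zero otherwise [20]. Both roots must therefore have order 4. Since $\vartheta_++\vartheta_-<\pi$, we get $\vartheta_\pm=\pi/4$, that is, $k=0$, $l=N/2$, and $p=N/3$.

In this one case two jumps cancel at $\Omega=\lambda_p$. The surrounding interval contains the exact eigenvalue $\omega=\beta$ of Eq. (17), so Eq. (12) gives $r_+=r_-\ge1$ there. The count is again at least $N-1$.

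The remaining case $N=2M$ is resonant at small amplitude, so we use instead the exact solution of Eq. (18)

$$\tau=\sqrt2\,(1,-1,-1,1,1,-1,-1,\dots),\qquad B=2e^4.$$

It describes $M$ twisted pairs, with $\sigma_j^2=8$ on odd bonds and $\sigma_j=0$ on even bonds. Without the even bonds, $e^{-4}(K_+,K_-)$ equals $(2,2)$ on the symmetric vector of each pair and $(-16,0)$ on the antisymmetric one. The even bonds add to each of $e^{-4}K_\pm$ a nonpositive matrix of norm at most $2e^{-4}<0.04$. Hence $K_+$ is invertible with index $M$. The matrix $K_-$ has $M$ nonpositive eigenvalues, exactly one of which is zero, so $\mathrm{ind}\,K_-=M-1$.

At $\Omega=e^4$ the matrix in Eq. (19), divided by $e^4$, has eigenvalues within $0.04$ of $1$, $3$, and $-8\pm\sqrt{65}$, each taken $M$ times. As $\sqrt{65}-8>0.06$, we get $\hat\nu=M$. Equations (16), (19), and (15) now give

$$\nu(0+)\ge6M-1,\qquad \nu(e^4\epsilon/U_0)=5M,\qquad \nu(\omega_a)=6M.$$

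By Eq. (12), the interval $(0,\omega_a)$ contains at least $(M-1)+M=N-1$ eigenvalues. This completes the proof of (C).

Result (A) contradicts the general threshold of Ref. [6], but not the instabilities computed there away from $2bd=1$. The unstable five-hump profile displayed in that work has $2bd=32$. In our window the interactions are exponentially weak, which may explain why it was missed. We have not estimated its width. As in Ref. [10], the stability considered is linear. The trains have modes of negative energy, and we make no claim about nonlinear stability over infinite distances. In (C) the share $S_1$ is of order $\gamma$, whereas in (B) it stays finite.

In conclusion, an exponential nonlocal response sets no limit on the number of humps in a linearly stable soliton complex. Every pair of node numbers allowed by Sturm's theorem is realized by a stable multi-humped soliton, and arbitrarily long trains remain stable with nearly equal energy flows in the two components. The stability comes from a near balance between the decay rates of the field and of the response. This balance softens the position oscillations and keeps them away from the phase oscillations, whose energy has the opposite sign.
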